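\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{A short proof of the Schr\"{o}der-Bernstein criterion\\
for weakly minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Goodrick and Laskowski characterized the countable weakly minimal theories with
the Schr\"{o}der-Bernstein property in terms of the orbits of strong types under
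automorphisms. We give a short proof of their theorem from the basic properties
of forking, with no geometric stability theory. The proof also shows that when
the property fails, some bi-embeddability class contains $2^{2^{\aleph_0}}$
nonisomorphic models of size continuum.
\end{abstract}

\section{Introduction}

The subject of this note is the following property of a complete theory $T$.

\begin{definition}
Two models are \emph{bi-embeddable} if each embeds elementarily into the other.
If bi-embeddability implies isomorphism for models of $T$, then $T$ is said to
have the \emph{Schr\"{o}der-Bernstein (SB) property}.
\end{definition}

Nurmagambetov \cite{nur} proved that the $\omega$-stable theories with this
property are exactly the nonmultidimensional ones, and Goodrick \cite{thesis}
proved that it implies superstability. Goodrick and Laskowski settled the
countable weakly minimal case in \cite{GL}, and went on to treat $a$-saturated
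models of superstable theories in \cite{GL2}. We reprove the main result of
\cite{GL}:

\begin{thm}[Goodrick--Laskowski]
\label{main}
For a countable weakly minimal theory $T$ with monster model $\C$, these
conditions are equivalent:
\begin{enumerate}
\item The SB~property holds for $T$.
\item Whenever $p \in S(\acl^{eq}(\emptyset))$ has $U$-rank $1$ and
$f \in \Aut(\C)$, the types $f^n(p)$ and
$p \otimes f(p) \otimes \dots \otimes f^{n-1}(p)$ fail to be almost orthogonal
for some $n<\omega$.
\item Every family of pairwise bi-embeddable, pairwise nonisomorphic models of
$T$ is finite.
\end{enumerate}
\end{thm}

The hard implication is $3 \Rightarrow 2$. Its proof in \cite{GL}, the only one
we know of, divides into two cases according to the type $p$ that violates
condition~2. A trivial $p$ is handled by computing dimensions in $a$-prime
models. For a nontrivial $p$, theorems of Buechler and Hrushovski supply a weakly
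minimal group. Polynomials over its division ring of quasi-endomorphisms are then
used in a recursion of length $2^{\aleph_0}$, which destroys the possible
isomorphisms one at a time. A remark at the end of \cite{GL} raises the
possibility of a uniform proof.

The proof given here is uniform, and it needs no group, no prime models and no
diagonalization. We work in the closure of $\{f^k(p) : k<\omega\}$ in the space
of strong types. Because algebraic parameters have finite orbits, the sequence
$f^k(p)$ returns infinitely often to every open set that it meets. This lets us
turn one independent orbit into continuum many. We generate a model from
realizations of all these orbits, deciding freely for each orbit whether to keep
its first term. All the resulting models are bi-embeddable, and there are too
many of them to be isomorphic. The count gives more than the failure of
condition~3:

\begin{cor}
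\label{many}
A countable weakly minimal theory without the SB~property has
$2^{2^{\aleph_0}}$ pairwise bi-embeddable, pairwise nonisomorphic models of size
$2^{\aleph_0}$.
\end{cor}

Several ingredients come from earlier work. From \cite{GL} we keep the use of $f$
as a shift to obtain embeddings, the observation that an isomorphism can act on
strong types in only continuum many ways, and the plan of proving
$2 \Rightarrow 1$ by comparing dimensions. The perfect set lemma we use is
Mycielski's \cite{myc}; a lemma of the same kind is applied to $G/G^\circ$ at
each step of the recursion in \cite{GL}. Counting the subsets of a continuum-sized
family is a familiar way to get $2^{2^{\aleph_0}}$ models in work on the spectrum
problem; see the diverse families of \cite[Section~3]{HHL}. The new step is to
find a suitable family inside the closure of a single orbit
(Claims~\ref{recurrence} and~\ref{nowhere}).

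Section~2 lists the textbook facts that we assume; everything else, including the
borrowed lemmas, is proved in full. Section~3 constructs the nonisomorphic models.
Section~4 proves $2 \Rightarrow 1$ and concludes. Numbered references to \cite{GL}
follow the arXiv version.

\section{Preliminaries}

From now on $T$ is complete, countable and weakly minimal. Thus $T$ is
superstable, and every element of the home sort has $U$-rank at most $1$.
Elementary embeddings extend uniquely to imaginaries, so we may and do work in
$T^{eq}$. Models are small elementary submodels of $\C$, and a \emph{strong type}
is a complete type over $\acl(\emptyset)$. We write $p(M)$ for the set of
realizations of $p$ in $M$.

A \emph{minimal type} is a strong type of $U$-rank $1$, in any sort, and a
\emph{point} is a realization of a minimal type. Every nonalgebraic element of
the home sort is a point, so every model is the algebraic closure of its points.
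We need only the following from stability theory (see \cite[Chapter~1]{pillay}).

\begin{fact}
\label{basic}
\begin{enumerate}
\item[(a)] A point $a$ forks with a set $B$ over $\emptyset$ if and only if
$a \in \acl(B)$. Hence $\acl$ is a pregeometry on the points, and independence in
this pregeometry is forking independence over $\emptyset$.
\item[(b)] (Stationarity.) If $(a_i)_{i \in I}$ and $(b_i)_{i \in I}$ are
independent families of points with $\stp(a_i) = \stp(b_i)$ for all $i$, then some
automorphism fixing $\acl(\emptyset)$ pointwise sends each $a_i$ to $b_i$.
\item[(c)] A type that does not fork over a model $M$ is finitely satisfiable
in $M$.
\end{enumerate}
\end{fact}

Bases and dimensions refer to this pregeometry. A sequence with a repeated term
counts as dependent.

\begin{definition}
Let $p$ be a minimal type and $f \in \Aut(\C)$. The \emph{$f$-orbit of $p$ is
independent} if every sequence $(a_k)_{k<\omega}$ with $a_k \models f^k(p)$ is
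independent. Otherwise it is \emph{dependent}.
\end{definition}

By considering a shortest dependent initial segment, we see that the orbit is
dependent exactly when, for some $n$, a realization of $f^n(p)$ forks with a
realization of $p \otimes \dots \otimes f^{n-1}(p)$. So condition~2 of
Theorem~\ref{main} says that \emph{all orbits of minimal types are dependent}.

The first lemma below is \cite[Lemma~2.2]{GL}. The second isolates a use of
stationarity that also occurs in \cite[Claim~4.6]{GL}.

\begin{lem}
\label{models}
An algebraically closed set $B$ that contains a model $M$ is a model.
\end{lem}

\begin{proof}
Let $\varphi(x)$ be a formula over $B$ with a solution $a$ in the home sort. If
$a \notin B$, then $\tp(a/B)$ does not fork over $M$, so $\varphi$ has a solution
in $M$. In either case $\varphi$ has a solution in $B$. Choosing one coordinate at
a time, we get the same conclusion for finite tuples from the home sort, and hence
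for imaginaries. Now apply the Tarski-Vaught test.
\end{proof}

\begin{lem}
\label{transfer}
Let $b\bar d$ and $b'\bar d'$ be independent tuples of points whose corresponding
terms have the same strong type, with $b'\bar d'$ in a model $M$. If $b$ is
interalgebraic over $\bar d$ with a realization of a strong type $q$, then
$b' \in \acl(\bar d' \cup q(M))$.
\end{lem}

\begin{proof}
By Fact~\ref{basic}(b), $b'$ is interalgebraic over $\bar d'$ with some
$c' \models q$, and $c' \in \acl(b'\bar d') \subseteq M$.
\end{proof}

\section{Independent orbits}

In this section we build many models from one independent orbit. We begin with
the special case of Mycielski's theorem \cite{myc} that we need, and its usual
proof.

\begin{lem}
\label{mycielski}
Let $Y$ be a nonempty Stone space with no isolated points, and for $m<\omega$ let
$R_m \subseteq Y^{n_m}$ be nowhere dense. Then there is $Z \subseteq Y$ of size
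$2^{\aleph_0}$ such that no tuple of distinct elements of $Z$ lies in any $R_m$.
\end{lem}

\begin{proof}
We choose nonempty clopen sets $U_s$ for $s \in 2^{<\omega}$, starting with
$U_{\emptyset} = Y$. Given the sets of level $\ell$, split each $U_s$ into
disjoint nonempty clopen sets $U_{s0}$ and $U_{s1}$. Then, for each $m \leq \ell$
and each $n_m$-tuple $(s_i)$ of distinct elements of $2^{\ell+1}$ in turn, shrink
the sets $U_{s_i}$ so that their product misses $R_m$. This takes finitely many
steps. Finally, let $Z$ consist of one element of
$\bigcap_{\ell} U_{\eta \upharpoonright \ell}$ for each $\eta \in 2^\omega$.
Finitely many distinct branches have distinct restrictions at all large levels,
so $Z$ is as required.
\end{proof}

\begin{thm}
\label{independent}
If some minimal type $p$ has an independent $f$-orbit, where $f \in \Aut(\C)$,
then $T$ has $2^{2^{\aleph_0}}$ pairwise bi-embeddable, pairwise nonisomorphic
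models of size $2^{\aleph_0}$.
\end{thm}

\begin{proof}
Let $p_k = f^k(p)$. These types are distinct, since the orbit is independent. Let
$Y$ be the closure of $\{p_k : k<\omega\}$ in the Stone space of strong types of
the sort of $p$.

\begin{claim}
\label{recurrence}
Every nonempty open $U \subseteq Y$ contains $p_k$ for infinitely many $k$. In
particular, $Y$ has no isolated points.
\end{claim}

\begin{proof}
We may assume that $U$ is defined by a formula $\theta(x,e)$ with
$e \in \acl(\emptyset)$. Some $p_k$ lies in $U$. As $e$ has finitely many
conjugates, $f^m(e) = e$ for some $m \geq 1$. Then $p_{k+tm} \in U$ for all
$t<\omega$.
\end{proof}

Fix a countable model $M$ with $f(M) \subseteq M$. Consider the formulas
$\varphi(x_{ij} : i,j<n)$ over $M$, with $n \geq 1$ and all variables of the sort
of $p$, that are \emph{algebraic in $x_{00}$}: for any values of the other
variables, only finitely many values of $x_{00}$ satisfy $\varphi$. For each of
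these countably many formulas, put
\[
R_\varphi = \{ (q_0, \dots, q_{n-1}) \in Y^n :
\varphi \text{ has a solution } (a_{ij}) \text{ with all }
a_{ij} \models f^j(q_i) \}.
\]

\begin{claim}
\label{nowhere}
Each $R_\varphi$ is closed and nowhere dense in $Y^n$.
\end{claim}

\begin{proof}
If $(q_i)_{i<n} \notin R_\varphi$, then by compactness there are formulas
$\theta_i \in q_i$ such that
$\varphi \wedge \bigwedge_{i,j} f^j(\theta_i)(x_{ij})$ is inconsistent. The
$\theta_i$ define a neighborhood of $(q_i)_{i<n}$ that misses $R_\varphi$. So
$R_\varphi$ is closed.

Suppose that $R_\varphi$ contains a product $U_0 \times \dots \times U_{n-1}$ of
nonempty open sets. Take a finite set $E$ of points over which the parameters of
$\varphi$ are algebraic, and let $r = |E|+1$. By Claim~\ref{recurrence} there are
natural numbers $k(t,i)$, for $t<r$ and $i<n$, any two of which differ by at least
$n$, such that $p_{k(t,i)} \in U_i$. For each $t<r$ the tuple
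$(p_{k(t,i)})_{i<n}$ lies in $R_\varphi$, so $\varphi$ has a solution
$(a^t_{ij})_{i,j<n}$ with
\[
a^t_{ij} \models p_{k(t,i)+j}.
\]
The indices $k(t,i)+j$ are all distinct and the orbit is independent, so the
$rn^2$ points $a^t_{ij}$ are independent. But they are all algebraic over
\[
E \cup \{ a^t_{ij} : t<r,\ (i,j) \neq (0,0) \},
\]
which has at most $(r-1) + r(n^2-1) = rn^2-1$ points. This is a contradiction.
\end{proof}

Apply Lemma~\ref{mycielski} to the sets $R_\varphi$ to get $Z \subseteq Y$, and
choose a realization $a_q$ of each $q \in Z$. For $X \subseteq Z$, let
\[
M_X = \acl\bigl( M \cup \{ a_q : q \in X \}
\cup \{ f^j(a_q) : q \in Z,\ j \geq 1 \} \bigr).
\]
This is a model by Lemma~\ref{models}, and it has size $2^{\aleph_0}$. For all
$X, X' \subseteq Z$ we have $f(M_X) \subseteq M_\emptyset \subseteq M_{X'}$, so
these models are pairwise bi-embeddable.

\begin{claim}
\label{realized}
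A type in $Z$ is realized in $M_X$ if and only if it belongs to $X$.
\end{claim}

\begin{proof}
Each $q \in X$ is realized by $a_q$. Suppose that $b \in M_X$ realizes some
$q_0 \in Z \setminus X$. Since $q_0 \notin X$, for large enough $n$ we can extend
$q_0$ to a list $q_0, \dots, q_{n-1}$ of distinct elements of $Z$ such that
\[
b \in \acl\bigl( M \cup \{ f^j(a_{q_i}) : i,j<n,\ (i,j) \neq (0,0) \} \bigr).
\]
Let $\psi(x_{00}, \bar y)$ be a formula over $M$ witnessing this, say with $d$
solutions, where $\bar y$ lists the other $x_{ij}$. Then
$\varphi = \psi(x_{00}, \bar y) \wedge \exists^{\leq d} x\, \psi(x, \bar y)$ is
algebraic in $x_{00}$, and $(q_0, \dots, q_{n-1}) \in R_\varphi$. This contradicts
the choice of $Z$.
\end{proof}

It remains to count. An isomorphism $M_X \to M_{X'}$ restricts to an elementary
permutation $\sigma$ of $\acl(\emptyset)$, and by Claim~\ref{realized},
\[
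X' = \{ q \in Z : \sigma^{-1}(q) \text{ is realized in } M_X \}.
\]
Thus $X$ and $\sigma$ determine $X'$. As $\acl(\emptyset)$ is countable, for each
$X$ there are at most $2^{\aleph_0}$ sets $X'$ with $M_{X'} \cong M_X$. Since $Z$
has $2^{2^{\aleph_0}}$ subsets, the models $M_X$ fall into $2^{2^{\aleph_0}}$
isomorphism classes.
\end{proof}

\section{Dependent orbits}

We turn to $2 \Rightarrow 1$. As in \cite[Corollary~4.7]{GL}, there are two steps:
self-embeddings preserve dimensions, and dimensions determine the model. The first
step is stated there without proof. For the second we need only a special case of
\cite[Theorem~4.5]{GL}, which can be proved by comparing two bases.

\begin{lem}
\label{dimensions}
Suppose that all orbits of minimal types are dependent. Let $M$ be a model and let
$f \in \Aut(\C)$ satisfy $f(M) \subseteq M$. Then $\dim p(f(M)) = \dim p(M)$ for
every minimal type $p$.
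\end{lem}

\begin{proof}
We may assume that $p(M) \neq \emptyset$. For $i<\omega$ let $p_i = f^{i-1}(p)$
and $A_i = p_i(M)$, so that $p(M) = A_1$ and $p(f(M)) = f(A_0)$. Since
$f(A_i) \subseteq A_{i+1}$, the dimensions of the $A_i$ are nondecreasing, and
$A_i \neq \emptyset$ for $i \geq 1$.

Let $n \geq 1$ be least such that there is a dependent sequence
$(a_0, \dots, a_n)$ with $a_i \models p_i$. Then any realizations of
$p_0, \dots, p_{n-1}$ are independent and, applying $f$, so are any realizations
of $p_1, \dots, p_n$. In particular, $a_0$ and $a_n$ are interalgebraic over
$a_1, \dots, a_{n-1}$. Fix $\bar d \in A_1 \times \dots \times A_{n-1}$ (the empty
tuple if $n=1$). For every $b \in A_n$ the tuple $b\bar d$ is independent, so
Lemma~\ref{transfer} gives
\begin{equation}
\label{span}
A_n \subseteq \acl(\bar d \cup A_0).
\end{equation}

If $\dim A_0$ is infinite, then (\ref{span}) yields
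$\dim A_0 \leq \dim A_1 \leq \dim A_n \leq \dim A_0$, and we are done.

If $\dim A_0$ is finite, then so is $\dim A_n$ by (\ref{span}), and hence so is
the dimension of $A = A_0 \cup \dots \cup A_{n-1}$. By (\ref{span}) again,
\[
f(A) \subseteq A_1 \cup \dots \cup A_n \subseteq \acl(A).
\]
As $A$ and $f(A)$ have the same finite dimension,
$\acl(A) = \acl(f(A)) \subseteq f(M)$. Hence $A_1 \subseteq f(M)$, that is,
$p(M) = p(f(M))$.
\end{proof}

\begin{lem}
\label{isomorphic}
If $N \subseteq M$ are models and $\dim p(N) = \dim p(M)$ for every minimal type
$p$, then $N \cong M$.
\end{lem}

\begin{proof}
Let $Q$ be the set of minimal types realized in $M \setminus N$, and choose a
basis $J_p$ of $p(N)$ for each $p \in Q$. By Zorn's lemma there is a maximal
$P \subseteq Q$ such that $J_P = \bigcup_{p \in P} J_p$ is independent. Write
$P(M) = \bigcup_{p \in P} p(M)$.

We first show that $M = \acl(N \cup P(M))$. It is enough to consider a point
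$a \in M \setminus N$ whose strong type $q$ is not in $P$. The sets $J_q$ and
$J_P$ are disjoint and each is independent, but by maximality their union is
dependent. So a minimal dependent subset of the union can be listed as
$b, c, \bar d$ with $b \in J_q$ and $c \in J_P$. By minimality, $b\bar d$ is
independent and $b$ is interalgebraic with $c$ over $\bar d$. The tuple $a\bar d$
is also independent, because $\bar d$ lies in $N$ and $a$ does not. By
Lemma~\ref{transfer}, $a \in \acl(\bar d \cup P(M))$, as required.

Now extend $J_P$ to a basis $J$ of the points of $N$. By the previous paragraph,
we can extend $J$ to a basis $I$ of the points of $M$ by adding only elements of
$P(M)$. A minimal type outside $P$ has the same realizations in $I$ as in $J$,
while for $p \in P$,
\[
\dim p(N) = |J_p| \leq |J \cap p(M)| \leq |I \cap p(M)| \leq \dim p(M)
= \dim p(N).
\]
So there is a bijection $J \to I$ that preserves strong types. By
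Fact~\ref{basic}(b) it extends to an automorphism of $\C$, which maps
$N = \acl(J)$ onto $M = \acl(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{many}]
The implication $1 \Rightarrow 3$ is trivial, and Theorem~\ref{independent} gives
$3 \Rightarrow 2$. Assume condition~2, and let $M$ and $N$ be bi-embeddable.
Replacing $N$ by its image in $M$, and extending an embedding $M \to N$ to some
$f \in \Aut(\C)$, we may assume that $f(M) \subseteq N \subseteq M$. By
Lemma~\ref{dimensions}, every minimal type has the same dimension in $f(M)$ as in
$M$, and therefore the same dimension in $N$. By Lemma~\ref{isomorphic},
$N \cong M$. This proves $2 \Rightarrow 1$.

Finally, if the SB~property fails then so does condition~2, and
Theorem~\ref{independent} gives the corollary.
\end{proof}

\begin{remark}
The countability of $T$ plays no part in $2 \Rightarrow 1$. In Section~3 it
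ensures that there are only countably many sets $R_\varphi$ and only continuum
many permutations of $\acl(\emptyset)$. The number of models in
Corollary~\ref{many} is the largest possible, since in a countable language there
are at most $2^{2^{\aleph_0}}$ structures of size $2^{\aleph_0}$ up to
isomorphism.
\end{remark}

\end{document}
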